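# Optimal Linear Relaying in Networks of Gaussian Channels Is Intractable

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1967 Elias studied the problem of maximizing the output signal-to-noise ratio (SNR) of an acyclic network of Gaussian channels whose nodes form linear combinations. He solved it explicitly for a class that includes the series-parallel and bridge networks. We determine the complexity of the general problem. Deciding whether a given SNR is achievable is complete for the existential theory of the reals. This holds at depth four, whereas depth three is solvable in polynomial time. Deciding whether linear relaying attains the min-cut capacity is complete for the same class, and the optimal gains need not be expressible by radicals. For networks of $b$ identical branches, the optimal SNR is NP-hard to approximate within a factor $2^{b^{1-\delta}}$, for every $\delta>0$. If noiseless branches are also present, it is NP-hard to tell a linear capacity of $b^{1-\delta}$ bits from one of at most one bit. Both gaps are optimal up to $\delta$. Finally, if nodes may process blocks of symbols linearly, it is undecidable whether some block length attains the min-cut capacity.

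## 1 Introduction

Linear relaying needs no decoding and almost no delay, and it sometimes loses nothing. Scaling a Gaussian source is optimal for a single Gaussian channel [1]. With noiseless feedback, a linear scheme remains optimal over any number of channel uses [2]. These examples have led to matching conditions that identify when uncoded transmission is optimal, for one user [3] and for several [4].

Elias [5] formulated the problem for a general two-terminal network. Each branch is an independent Gaussian channel, each node adds its inputs with adjustable gains, and the objective is the output SNR. He gave explicit solutions for networks with $v$ nodes, $b$ branches and exactly $b-v+2$ paths, and for networks built from these by substitution. For the remaining networks he gave bounds and computational procedures. To our knowledge, no explicit general solution, efficient algorithm or complexity classification has been found since.

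Later work has treated particular topologies. The networks that describe noisy feedback were studied by Butman [6] and by Chance and Love [7], and Nam et al. [8] recently obtained asymptotically optimal designs for them. Maric and Yates [9] solved a two-hop wireless version in closed form. Agnihotri, Jaggi and Chen [10] raised the question of complexity for general wireless amplify-and-forward networks.

Hardness is known for models with more structure. Linear decentralized estimation of a vector is NP-hard [11]. Linear network coding with several messages can encode polynomial equations [12], and its vector version is undecidable [13]. The Shannon capacity of wireless Gaussian networks, in which transmissions interfere, can be uncomputable [14]. Elias's model has one scalar source, one destination and no interference, and its Shannon capacity is a minimum cut. These results therefore do not apply to it.

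Our first objective is to classify the exact problem. We construct feedback networks in which the fed-back symbols must share noiseless relays. Such a network attains its min-cut capacity exactly when a prescribed system of polynomial equations is solvable. This gives completeness for the existential theory of the reals and, with matrix gains, undecidability.

Our second objective is to determine how well the optimum can be approximated. One inequality bounds the SNR lost when the equations have no solution. By amplifying this loss, we show that no efficient algorithm improves substantially on the trivial bounds unless $\mathsf P=\mathsf{NP}$.

Several ingredients have precedents. Our encoding of equations is in the spirit of the reductions for low-rank completion [15] and fixed-support factorization [16]. The use of the word problem for finite groups follows Kühne and Yashfe [13]. The amplification adapts the iterated composition of Moore and Shannon [17].

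## 2 Networks of Gaussian Channels

### 2.1 Channel Model

A *network* is a finite directed acyclic graph with a source $s$, a destination $t$ and $b$ branches, each lying on a path from $s$ to $t$. Parallel branches are allowed. The *depth* is the length of the longest path. Branch $e$ has a rational noise-to-signal ratio $N_e\ge0$, and is *noiseless* if $N_e=0$.

A *design* assigns a real gain $g_e$ to every branch. The signals are
$$
X_s=X\sim\mathcal N(0,1),\qquad X_v=\sum_{e=(u,v)}g_e(X_u+Z_e),\qquad \mathrm E Z_e^2=N_e\,\mathrm E X_u^2 ,
$$
where the $Z_e$ are zero-mean Gaussian variables, independent of each other and of $X$.

A branch thus represents a power-limited channel of SNR $1/N_e$ driven at full power. Absorbing the power constraints into the noise leaves the gains unconstrained and lets us rescale any node. The same normalization is used for amplify-and-forward networks in [18].

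Write $X_t=TX+Z$ with $Z$ independent of $X$. If $T\ne0$, the design has noise-to-signal ratio $N=\mathrm EZ^2/T^2$ and SNR $S=1/N$. If $T=0$, we put $S=0$. Let
$$
S^\star=\sup S,\qquad N^\star=1/S^\star,\qquad C_{\rm lin}=\tfrac12\log(1+S^\star),
$$
with logarithms to base two.

Let $C_{\rm cut}$ be the minimum, over all cuts, of the sum of $\frac12\log(1+1/N_e)$ over the forward branches. This is the capacity under arbitrary coding, and $C_{\rm lin}\le C_{\rm cut}$ by the cut-set bound [19].

In a *block design* of length $n$, the source is $\mathcal N(0,I_n)$, the nodes hold vectors in $\mathbb R^n$, and the gains are $n\times n$ matrices. The noise $Z_e$ is white with variance $N_e\mathrm E\|X_u\|^2/n$ per component. The *rate* is $I(X;X_t)/n$. A design is a block design of length one.

One could also let a node send different combinations on different branches. Inserting a noiseless branch inside each node forces a common combination. Hence the hardness statements of Theorems 2 and 5(c) hold for that variant as well.

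### 2.2 Output SNR and Composition Laws

For a path $p$ from $s$ to $t$, let $T_p=\prod_{e\in p}g_e$ be its *transmission*. For a set $A$ of branches, let $T(A)=\sum_{p\supseteq A}T_p$. Thus $T=T(\emptyset)$.

**Lemma 1 [Elias 1967].** *If $T\neq0$, then*
$$
1+N=\frac1{T^2}\sum_{p,q}T_pT_q\prod_{e\in p\cap q}(1+N_e)=\frac1{T^2}\sum_A T(A)^2\prod_{e\in A}N_e. \tag{1}
$$

*Proof.* For $e=(u,v)$, replace $Z_e$ by $\sqrt{N_e}\,W_eX_u$, where the $W_e$ are independent random signs. These terms are uncorrelated with each other and with $X$. By induction along the graph, no second moment changes. The output becomes $X\sum_pT_p\prod_{e\in p}(1+\sqrt{N_e}W_e)$. Its mean square gives both expressions. ∎

We use the following consequences.

- **Monotonicity.** $N^\star$ is nondecreasing in each $N_e$.
- **Substitution.** A two-terminal subnetwork may be replaced by one branch whose parameter is the $N^\star$ of that subnetwork. Indeed, a design of the subnetwork with nonzero transmission acts on its input as a single branch, and its other designs are limits of these.
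- **Series and parallel laws.** The quantities $1+N^\star$ multiply in series, and the quantities $S^\star$ add in parallel.

Call a network *uniform* if every branch has the same parameter $N_0>0$. Then
$$
\frac1{(1+N_0)^b-1}\le S^\star\le\frac b{N_0}. \tag{2}
$$
The lower bound uses a single path. For the upper bound, keep in (1) only the singletons formed by the branches leaving $s$. Their values $T(A)$ sum to $T$, so Cauchy–Schwarz applies.

## 3 Feedback Networks with Shared Relays

### 3.1 Definitions and Notation

A *hub system* $\mathcal H$ consists of:

- a set $I$ of rows and a set $J$ of columns;
- a set of hubs, where hub $l$ is attached to nonempty sets $I_l\subseteq I$ and $J_l\subseteq J$;
- a nonempty set $\Omega\subseteq I\times J$ of *checked pairs*.

Given weights $u_{il}$ for $i\in I_l$ and $v_{jl}$ for $j\in J_l$, put
$$
H_{ij}=\sum_{l:\ i\in I_l,\ j\in J_l}v_{jl}u_{il}.
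$$
A *solution of order $n$* is a choice of real $n\times n$ weights with $H_{ij}=I_n$ on $\Omega$. The *error* of scalar weights is $\max_\Omega|H_{ij}-1|$. The *defect* $\theta$ is the infimum of the error.

**Lemma 2.** *Let $F$ be a finite set of polynomials of degree at most two, with integer coefficients, in noncommuting variables $\xi_k$. One can construct in polynomial time a hub system, with a distinguished row $\alpha$ and a column $c_k$ for each variable, such that:*

*(a) For every $n$, it has a solution of order $n$ if and only if $F$ has a common zero in real $n\times n$ matrices.*

*(b) If scalar weights have error $\epsilon\le1/10$, then the numbers $\xi_k=H_{\alpha c_k}$ satisfy*
$$
|f(\xi)|\le K_f\,\epsilon\,(1+|\xi|_f)^2\qquad(f\in F).
$$
*Here $K_f$ depends only on $f$, and $|\xi|_f$ is the largest magnitude of a variable occurring in $f$.*

The proof is in Appendix A.1.

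The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the solvability of real polynomial equations and inequalities. It contains NP.

**Lemma 3.** *(a) It is $\exists\mathbb R$-hard to distinguish hub systems with a solution of order one from those with $\theta>0$.*

*(b) There are absolute constants $K$ and $\theta_0\in(0,1]$ such that it is NP-hard to distinguish hub systems having a solution of order one with weights in $[-K,K]$ from those with $\theta\ge\theta_0$.*

The proof is in Appendix A.2.

### 3.2 The Network $\mathcal N(\mathcal H,P)$

Number the rows and then the columns $1,\dots,d$. The nodes are $s$, $t$, the hubs, and a pair $a_k,y_k$ for each $k\le d$. The branches are as follows.

| Branch | Present for | Type |
|---|---|---|
| $a_k\to y_k$ | every $k$ | SNR $P$ |
| $s\to a_k$ and $y_k\to t$ | every $k$ | noiseless |
| $y_i\to l$ | $i\in I_l$ | noiseless |
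| $l\to a_j$ | $j\in J_l$ | noiseless |
| $y_i\to a_j$ | $i<j$ and $(i,j)\notin\Omega$ | noiseless |

This describes $d$ uses of a Gaussian channel with noiseless feedback. For a checked pair $(i,j)$, the feedback from use $i$ to use $j$ must pass through the hubs.

The paths $s\to a_k\to y_k\to t$ are branch-disjoint, and only the noisy branches leave $\{s,a_1,\dots,a_d\}$. Hence
$$
C_{\rm cut}=\tfrac d2\log(1+P).
$$

### 3.3 Optimality and Loss of Linear Relaying

**Theorem 1.** *Let $\mathcal H$ have defect $\theta$, and let $P>0$.*

*(a) A block design of length $n$ attains $C_{\rm cut}$ on $\mathcal N(\mathcal H,P)$ if and only if $\mathcal H$ has a solution of order $n$.*

*(b) The optimal scalar SNR satisfies*
$$
S^\star\le\frac{(1+P)^d-1}{1+\theta^2P^2/(1+2P)}. \tag{3}
$$

The proof is in Appendix A.3. To attain capacity, each channel input must be proportional to the current estimation error at the receiver. That error involves every earlier output, so the hubs must reproduce a prescribed matrix. Inequality (3) measures the cost of failing to do so, at every SNR.

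## 4 Complexity of Optimal Linear Relaying

### 4.1 Exact Optimization

**Theorem 2.** *The following problems are $\exists\mathbb R$-complete.*

*(a) Given a network and a rational $\sigma$, does some design have $S\ge\sigma$?*

*(b) Given a network, does some design attain $C_{\rm cut}$?*

*For every fixed rational $P>0$, both remain hard when each branch is noiseless or has SNR $P$. For such networks, deciding whether $C_{\rm lin}=C_{\rm cut}$ is also $\exists\mathbb R$-hard.*

*Proof.* For membership, introduce variables for the gains and for the covariances of the node signals. These satisfy a system of polynomial equations of polynomial size, and $S\ge\sigma$ is a polynomial condition on them. For (b), also guess a cut and require that $1+S$ be at least the product of $1+1/N_e$ over its forward branches. By the cut-set bound, this is possible exactly when $C_{\rm cut}$ is attained. Networks with a noiseless path from $s$ to $t$ are trivial.

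For hardness, apply Theorem 1 to the systems of Lemma 3(a), with $\sigma=(1+P)^d-1$. A solvable system gives a design with $S=\sigma$. Otherwise $\theta>0$, and (3) gives $S^\star<\sigma$. ∎

In particular, no matching condition checkable in polynomial time characterizes the optimality of linear relaying, unless $\mathsf P=\exists\mathbb R$.

The difficulty persists at high SNR. If $\theta>0$, then (3) gives $S^\star=O(P^{d-1})$ as $P\to\infty$, while a solvable system gives $S^\star\sim P^d$. So even the high-SNR exponent of $S^\star$ is $\exists\mathbb R$-hard to compute.

### 4.2 Optimal Gains

**Theorem 3.** *For every real algebraic number $\zeta$, there is a network with all $N_e\in\{0,1\}$ in which the optimum is attained, and which has two paths $p,q$ such that $T_p/T_q=\zeta$ in every optimal design.*

The proof is in Appendix A.4. Take $\zeta$ to be the real root of $x^5-x-1$, a polynomial with Galois group $S_5$. Then no optimal design can be written in radicals. This rules out a general solution by radicals without any complexity assumption.

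### 4.3 Networks of Small Depth

**Theorem 4.** *Problem (a) of Theorem 2 is solvable in polynomial time for networks of depth at most three. It is $\exists\mathbb R$-complete for networks of depth four.*

The proof is in Appendix A.5. The first assertion is essentially contained in Elias's solution. The second shows that the problem becomes hard at the very next depth.

### 4.4 Approximation

**Theorem 5.** *Fix a rational $N_0>0$ and $\delta\in(0,1)$. Each of the following is NP-hard.*

*(a) Given a uniform network and $x>0$, distinguish $S^\star\ge x$ from $S^\star\le2^{-b^{1-\delta}}x$.*

*(b) Given a uniform network, distinguish $S^\star\ge b^{1-\delta}$ from $S^\star\le1$.*

*(c) Given a network with all $N_e\in\{0,N_0\}$ and finite $C_{\rm cut}$, distinguish $C_{\rm lin}\ge b^{1-\delta}$ from $C_{\rm lin}\le1$.*

The proof is in Appendix A.6. Parts (a) and (b) use no noiseless branches.

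All three gaps are optimal up to $\delta$. By (2), a single path achieves $S^\star$ within a factor $2^{O(b)}$, and $S^\star=O(b)$. In the setting of (c), $C_{\rm lin}\le C_{\rm cut}=O(b)$.

## 5 Block Linear Relaying

One might hope that linear processing over long blocks would simplify the problem. It makes the question of attaining capacity undecidable.

**Theorem 6.** *Fix a rational $P>0$. No algorithm decides, given a network whose branches are noiseless or have SNR $P$, whether some block design attains $C_{\rm cut}$. When such a design exists, its least block length is not bounded by any computable function of the number of branches.*

The proof is in Appendix A.7.

## 6 Conclusion

Elias's problem is $\exists\mathbb R$-complete. Its optimal gains can involve arbitrary real algebraic numbers, and its value is NP-hard to approximate substantially better than by the trivial bounds. All of this holds although the Shannon capacity of the same networks is a minimum cut.

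Two limits on these results should be noted. The $\exists\mathbb R$-hardness uses noiseless branches. When every branch is noisy, we have shown NP-hardness and membership in $\exists\mathbb R$. Also, Theorem 6 concerns attaining capacity at a finite block length. We have not determined whether the supremum of the rates over all block lengths is computable.

## A Appendix

### A.1 Proof of Lemma 2

**Elementary equations.** We first express $F$ using equations of two types:
$$
\text{(L)}\quad\sum_{k\in A}x_k=1\quad(1\le|A|\le3),\qquad\qquad \text{(P)}\quad x_k=1-(1-x_j)x_i\quad(i\notin\{j,k\}).
$$
The first variables $x_k$ are the $\xi_k$.

One such equation can define a new variable equal to $1$, $1-x$, $1-x-y$ or $1-(1-y)x$. Complementing twice makes a copy, so indices can be kept distinct. A constant number of steps therefore produces $x+y$, $-x$ or $yx$. Integer multiples are formed by doubling and adding.

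For each $f\in F$ separately, compute $1+f(\xi)$ in this way, multiplying only pairs of original variables. Then require the result to equal $1$, which is an equation of type (L).

**Rows and columns.** Take one hub $k$ for each variable $x_k$, and two more hubs $0$ and $*$. We describe a row or column by a formal sum of symbols $\mathbf e_l$. It is attached to the hubs that appear, and the coefficients name its weights. A weight written as $1$ is called *pinned*.

The distinguished row is
$$
\alpha=\mathbf e_0+\sum_kx_k\mathbf e_k.
$$
For each equation (L), add the column $\sum_{k\in A}\mathbf e_k$ and check it against $\alpha$.

For each equation (P), add one row and two columns, with new unknowns $\lambda,\mu,\kappa$:
$$
\alpha'=\mathbf e_0+\mu\mathbf e_*+\mathbf e_i,\qquad \beta=\lambda\mathbf e_0+\mathbf e_j+\mathbf e_*,\qquad \beta'=\mathbf e_*+\kappa\mathbf e_i+\mathbf e_k.
$$
Check the pairs $(\alpha,\beta)$, $(\alpha',\beta)$, $(\alpha',\beta')$ and $(\alpha,\beta')$. When the pinned weights equal $1$, these checks read
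$$
\lambda+x_j=1,\qquad\lambda+\mu=1,\qquad\mu+\kappa=1,\qquad\kappa x_i+x_k=1. \tag{4}
$$
Eliminating $\lambda,\mu,\kappa$ gives (P). This holds for matrices as well as scalars.

**Enforcing the pins.** For each hub $l$, add a row $r_l$ and a column $c_l$ attached to $l$ alone, and check $(r_l,c_l)$. Check $(i,c_l)$ whenever $u_{il}$ is pinned, and $(r_l,j)$ whenever $v_{jl}$ is pinned.

A common zero of $F$ gives a solution: evaluate all the variables, and set the pinned weights and the weights of $r_l,c_l$ to the identity.

Conversely, suppose the weights are a solution, or are scalars with error $\epsilon\le1/10$. Then $H_{r_lc_l}=v_{c_ll}u_{r_ll}$ is invertible, and so is $v_{c_ll}$. Replace each $u_{il}$ by $v_{c_ll}u_{il}$ and each $v_{jl}$ by $v_{jl}v_{c_ll}^{-1}$. This leaves $H$ unchanged and gives
$$
u_{il}=H_{ic_l},\qquad v_{jl}=H_{r_lj}H_{r_lc_l}^{-1}. \tag{5}
$$
In a solution, every pinned weight is now the identity. So (L) and (P) hold with $x_k=H_{\alpha c_k}$, which proves (a).

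**Errors.** With error $\epsilon\le1/10$, equation (5) shows that each pinned weight is $1+O(\epsilon)$ and lies in $[9/11,11/9]$. Solving a perturbed equation (L) for its new variable therefore gives an error of $O(\epsilon)$ times one plus the magnitudes of its inputs.

Solve the perturbed equations (4) in order. The numbers $\lambda,\mu,\kappa$ differ from $1-x_j,\ x_j,\ 1-x_j$ by $O(\epsilon)(1+|x_j|)$. Hence (P) holds up to $O(\epsilon)(1+|x_i|)(1+|x_j|)$.

Now follow the computation of $1+f(\xi)$. Quantities formed without a product have error $O_f(\epsilon)(1+|\xi|_f)$. Their products, and linear combinations of those products, have error $O_f(\epsilon)(1+|\xi|_f)^2$. The last check says that the computed value is $1+O(\epsilon)$. This proves (b). ∎

### A.2 Proof of Lemma 3

(a) It is $\exists\mathbb R$-complete to decide whether finitely many integer polynomials of degree at most two have a common zero in the closed unit ball [20, Lemma 3.9]. Add one slack variable and the polynomial $\|\xi\|^2-1$, where $\xi$ includes the slack variable. Apply Lemma 2.

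A common zero gives a solution of order one. If $\theta=0$, there is a sequence of weights with error $\epsilon\to0$. Lemma 2(b) gives
$$
\big|\|\xi\|^2-1\big|\le O(\epsilon)(1+\|\xi\|)^2 .
$$
So the points $\xi$ are eventually bounded. By Lemma 2(b) again, any limit point is a common zero.

(b) One-in-three satisfiability without negations is NP-complete [21, Problem LO4]. Use the polynomial $\xi_k^2-\xi_k$ for each variable and $\xi_i+\xi_j+\xi_k-1$ for each clause. Each has a computation of constant length. Thus a satisfying assignment gives a solution with bounded weights, and the constants $K_f$ are absolute.

Suppose the error $\epsilon$ is below a sufficiently small absolute constant $\theta_0$, which we take to be rational. The inequality $|\xi_k^2-\xi_k|\le O(\epsilon)(1+|\xi_k|)^2$ first forces $|\xi_k|\le2$. It then forces $\xi_k$ to be within $O(\epsilon)$ of $\{0,1\}$. After rounding, each clause sum is an integer within $O(\epsilon)$ of $1$, so it equals $1$. An unsatisfiable instance therefore has $\theta\ge\theta_0$. ∎

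### A.3 Proof of Theorem 1

**Achievability in (a).** Take a solution of order $n$, and let $\rho=P/(1+P)$. Use the following gains:

- $I_n$ on $s\to a_k$ and $y_k\to t$;
- $\rho I_n$ on $a_k\to y_k$;
- $u_{il}$ on $y_i\to l$, and $-v_{jl}$ on $l\to a_j$;
- $H_{ij}-I_n$ on each direct branch $y_i\to a_j$, where $H_{ij}=0$ outside $I\times J$.

The total noiseless transfer from $y_i$ to $a_j$ is then $-I_n$ for every $i<j$. Hence
$$
X_{a_k}=X-\sum_{i<k}X_{y_i},\qquad X_{y_k}=\rho(X_{a_k}+Z_k),\qquad X_t=\sum_kX_{y_k}. \tag{6}
$$
This is the classical feedback recursion [2, 5]. Each step multiplies the error covariance by $(1-\rho)^2+\rho^2/P=1/(1+P)$. Thus $X-X_t$ has covariance $(1+P)^{-d}I_n$, and the rate is at least $\frac d2\log(1+P)$.

**Converse in (a).** Put $A_k=X_{a_k}$ and $Y_k=A_k+Z_k$. Every block design has the form
$$
A_k=D_kX+\sum_{i<k}M_{ik}Y_i. \tag{7}
$$
On a checked pair, $M_{ij}=\sum_lv_{jl}u_{il}$. Here $v_{jl}$ is the gain of $l\to a_j$, and $u_{il}$ is the product of the gains along $a_i\to y_i\to l$.

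Since $X_t$ is a function of $Y_1,\dots,Y_d$,
$$
I(X;X_t)\le\sum_kI(X;Y_k\mid Y^{k-1}).
$$
A term is zero if $A_k=0$. Otherwise it equals $h(Y_k\mid Y^{k-1})-h(Z_k)\le\frac n2\log(1+P)$. Equality holds only if $Y_k$ is white and independent of $Y^{k-1}$.

Suppose the design attains $C_{\rm cut}$. Then the $Y_k$ are independent, and each $A_k$ is white, nonzero and uncorrelated with $Y^{k-1}$. Let
$$
K_i=\operatorname{Cov}(X,Y_i)\operatorname{Cov}(Y_i)^{-1},\qquad E_k=X-\mathrm E[X\mid Y^{k-1}]=X-\sum_{i<k}K_iY_i .
$$
Subtracting the conditional mean given $Y^{k-1}$ from (7) gives $A_k=D_kE_k$. Since $\operatorname{Cov}(A_k)$ is invertible, so are $D_k$ and $\operatorname{Cov}(E_k)$. Consequently $\operatorname{Cov}(X,Y_k)=\operatorname{Cov}(E_k)D_k^{\mathsf T}$ is invertible, and so is $K_k$.

Comparing $A_j=D_jE_j$ with (7) yields $M_{ij}=-D_jK_i$. The weights $u_{il}K_i^{-1}$ and $-D_j^{-1}v_{jl}$ therefore form a solution of order $n$.

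**Proof of (b).** Take a design with $T\ne0$, and scale the gains entering $t$ so that $T=1$. Identify sets of noisy branches with subsets $A\subseteq\{1,\dots,d\}$. Every path contains a noisy branch. Inclusion–exclusion and (1) give
$$
\sum_{A\neq\emptyset}(-1)^{|A|+1}T(A)=1,\qquad N=\sum_{A\ne\emptyset}P^{-|A|}T(A)^2. \tag{8}
$$

For a checked pair $(i,j)$, define
$$
U_{ij}=\sum_{A\supseteq\{i,j\}}(-1)^{|A|+1}T(A).
$$
By inclusion–exclusion, $-U_{ij}$ is the total transmission of the paths whose noisy branches are exactly $i$ and $j$. These are the paths
$$
s\to a_i\to y_i\to l\to a_j\to y_j\to t. \tag{9}
$$
The product of the first three gains depends only on $(i,l)$. The product of the last three depends only on $(j,l)$.

Set
$$
w_1=\sum_{A\supseteq\{i,j\}}P^{|A|}=P^2(1+P)^{d-2},\qquad w_2=(1+P)^d-1-w_1=(1+2P)(1+P)^{d-2}-1 .
$$
Neither number depends on the pair. By (9), there is one choice of hub weights for which
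$$
H_{ij}=\frac{w_1+w_2}{w_1}\,U_{ij}\qquad\text{for all }(i,j)\in\Omega .
$$

Split the sums in (8) according to whether $A\supseteq\{i,j\}$, and apply Cauchy–Schwarz to each part:
$$
N\ge\frac{U_{ij}^2}{w_1}+\frac{(1-U_{ij})^2}{w_2}=\frac1{(1+P)^d-1}\left(1+\frac{w_1}{w_2}(H_{ij}-1)^2\right). \tag{10}
$$
Some checked pair has $|H_{ij}-1|\ge\theta$, and $w_1/w_2\ge P^2/(1+2P)$. This proves (3). ∎

### A.4 Proof of Theorem 3

Choose an integer polynomial $f$ and rationals $z_0<z_1$ such that $\zeta$ is the only root of $f$ in $[z_0,z_1]$. The system
$$
f(\xi_1)=0,\qquad \xi_1-z_0=\xi_2^2,\qquad z_1-\xi_1=\xi_3^2
$$
is solvable, and it forces $\xi_1=\zeta$. Clear denominators and introduce variables for the powers of $\xi_1$, so that all equations have degree at most two. Apply Lemma 2 and take $P=1$.

By Theorem 1(a), $C_{\rm cut}$ is attained. In any design that attains it, (10) forces $H_{ij}=1$ on $\Omega$. Lemma 2(b) with $\epsilon=0$ then gives $H_{\alpha c_1}=\zeta$, while $H_{r_1c_1}=1$. Up to a common factor, these two numbers are the transmissions of the paths (9) with $l=1$, $j=c_1$, and $i=\alpha$ or $i=r_1$. ∎

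### A.5 Proof of Theorem 4

**Depth at most three.** Merge parallel branches by the parallel law. We claim that each path now has a branch that lies on no other path.

This is clear for a path of length one. For a path of length three, take the middle branch. For a path $s\to v\to t$, if both branches were shared there would be a path $s\to u\to v\to w\to t$ of length four.

So the transmissions $T_p$ can be chosen independently, and there are at most $b$ of them. By (1), the problem is to minimize a positive semidefinite rational quadratic form subject to $\sum_pT_p=1$. The minimum is attained and is found by linear algebra.

**Depth four.** Given $\mathcal H$, take the hubs, a node $y_i$ for each row and a node $a_j$ for each column. The branches $s\to y_i$ and $a_j\to t$ have SNR $P$. The noiseless branches are $s\to a_j$, $y_i\to t$, the hub branches as before, and $y_i\to a_j$ for the unchecked pairs in $I\times J$. The depth is four.

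The noisy branches of a path form a singleton or a row–column pair. Equation (8) holds with the sums restricted to these sets. By Cauchy–Schwarz,
$$
S\le\sigma:=dP+|I||J|P^2 .
$$
With $T=1$, equality holds exactly when $T(\{k\})=P/\sigma$ for all $k$ and $T(\{i,j\})=-P^2/\sigma$ on $I\times J$.

On checked pairs, $T(\{i,j\})$ is a sum over hubs of products $v_{jl}u_{il}$. Equality therefore gives a solution of $\mathcal H$ after rescaling.

Conversely, suppose $\mathcal H$ has a solution of order one. Give the noisy branches unit gain. Use the rescaled solution and the direct branches to set every $T(\{i,j\})$ to $-P^2/\sigma$. Then use the gains of $y_i\to t$ and $s\to a_j$ to set every $T(\{k\})$ to $P/\sigma$. This attains $\sigma$, and Lemma 3(a) completes the proof. ∎

### A.6 Proof of Theorem 5

Call the two cases of Lemma 3(b) YES and NO. Let $m\ge2$ be the size of the hub system.

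**Lemma 4.** *There is a constant $c$ such that, for every integer $Q\ge2$, one can construct in time polynomial in $m$ and $\log Q$ a uniform network with at most $m^c(\log Q)^3$ branches. It has $S^\star\ge1$ in the YES case and $S^\star\le1/Q$ in the NO case.*

*Proof.* **Choice of SNR.** Put $\gamma=\theta_0^2/(100d^2)$. Take the shortest chain of $N_0$-branches whose SNR $\tau$ is at most $\gamma/(8d)$. Its length and $1/\tau$ are polynomially bounded in $m$.

Let $P$ be the least integer multiple of $\tau$ with $(1+P)^d\ge2+\gamma$. Since $(1+\tau)^d\le1+\gamma/4$,
$$
2+\gamma\le(1+P)^d\le2+2\gamma,\qquad \frac1{2d}\le P\le1 .
$$
In the NO case, (3) shows that $\mathcal N(\mathcal H,P)$ has
$$
N^\star\ge\frac{1+\theta_0^2/(12d^2)}{1+2\gamma}\ge1+\gamma .
$$
In the YES case, the design (6) has $N\le1/(1+\gamma)\le1-\gamma/2$ and $T=1-(1+P)^{-d}\ge1/2$.

**Removing the noiseless branches.** Raise every zero parameter to $\eta>0$. By monotonicity, the NO bound remains valid.

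In the YES case keep the same design. Its hub weights are bounded. So the noiseless routes from a given row to a given column have total absolute transmission at most some $\Gamma\ge1$ with $\Gamma=O(m)$. A path passes from the rows to the columns at most once, and its other noiseless gains are $\pm1$. Hence the paths whose set of noisy branches is $B$ have total absolute transmission at most $\Gamma\rho^{|B|}$.

Since $1+1/P=1/\rho$, the original parameters satisfy
$$
\sum_{p,q}|T_pT_q|\prod_{e\in p\cap q}(1+N_e)\le\Gamma^2\sum_{B,B'}\rho^{|B\cup B'|}=\Gamma^2(1+3\rho)^d\le27\,\Gamma^2 .
$$
Let $b_0$ be the number of branches. Raising the parameters multiplies each term of the first sum in (1) by a factor in $[1,(1+\eta)^{b_0}]$. So $N$ increases by at most $108\,\Gamma^2\big((1+\eta)^{b_0}-1\big)$. This is at most $\gamma/2$ when $\eta=N_0/R$, for a polynomially bounded integer $R$.

Replace each branch of parameter $\eta$ by $R$ parallel $N_0$-branches. Replace each branch of SNR $P$ by $P/\tau$ parallel chains. The result is a uniform network of polynomial size. It has $N^\star\le1$ in the YES case and $N^\star\ge1+\gamma$ in the NO case.

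**Amplification.** Connect two copies of the current network in series, and then three copies of that in parallel. This multiplies the size by six and maps $N^\star$ by
$$
\phi(N)=\frac{N(N+2)}3 .
$$
The map preserves the condition $N\le1$. For $N\ge1$,
$$
\phi(N)-1=\frac{(N-1)(N+3)}3\ge\frac43(N-1),\qquad \frac{\phi(N)}3\ge\left(\frac N3\right)^2 .
$$
In the NO case, $O(\log(1/\gamma))$ rounds give $N^\star\ge6$. A further $\lceil\log\log Q\rceil$ rounds give $N^\star\ge Q$. The total size is as claimed. ∎

We now combine $W$ copies of the network of Lemma 4, where $W$ is a sufficiently large fixed power of $m$. Each construction below has $b=O(Wm^c\log^3W)$ branches. Hence $W/2\ge b^{1-\delta}$ for all large $m$.

(a) Take $Q=3$ and connect the copies in series. In the YES case, $S^\star\ge x:=1/(2^W-1)$. In the NO case, $S^\star\le1/(4^W-1)\le2^{-W}x$.

(b) Take $Q=W$ and connect the copies in parallel. The two cases give $S^\star\ge W$ and $S^\star\le1$.

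(c) Take $Q=W$. Place copy $k$ between nodes $a_k$ and $y_k$, with $a_1=s$. Add noiseless branches $y_k\to t$ for all $k$, and $a_k\to a_{k+1}$ and $y_k\to a_{k+1}$ for $k<W$.

By substitution, each copy acts as one branch, of SNR $S_0$ say. The cut $\{a_1,\dots,a_W\}$ gives $C_{\rm lin}\le\frac W2\log(1+S_0)$. The recursion (6), implemented as $X_{a_{k+1}}=X_{a_k}-X_{y_k}$, attains this bound. Thus $C_{\rm lin}\ge W/2$ in the YES case. In the NO case, $C_{\rm lin}\le\frac W2\log(1+1/W)<1$. ∎

### A.7 Proof of Theorem 6

We use two classical results.

- Given a finitely presented group $G$ and a word $w$, it is undecidable whether $w$ is nontrivial in some finite quotient of $G$ (Slobodskoi [22]).
- In a finitely generated group of invertible real matrices, every nonidentity element remains nontrivial in some finite quotient (Mal'cev [23]).

Given $G$ and $w$, introduce a variable for each generator and for its inverse. Require that these be inverse to each other and that every relator equal $1$. With four more variables, impose
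$$
p_1(w-1)q_1+p_2(w-1)q_2=1. \tag{11}
$$
Variables for partial products reduce all the equations to degree at most two.

A solution in $n\times n$ matrices is a representation of $G$, and (11) forces $w\ne I_n$. By Mal'cev's theorem, $w$ is nontrivial in a finite quotient of $G$.

Conversely, suppose $w$ has order $k\ge2$ in a finite quotient with $n$ elements. In the regular representation of that quotient, $w-I_n$ has rank $n(1-1/k)$. This integer is at least $\lceil n/2\rceil$. Write $I_n$ as a sum of two matrices of rank at most $\lceil n/2\rceil$. Each has the form $p(w-I_n)q$, so (11) is solvable.

By Lemma 2(a) and Theorem 1(a), we can therefore compute a network on which some block design attains $C_{\rm cut}$ exactly when $w$ is nontrivial in a finite quotient of $G$. This proves undecidability.

For each fixed $n$, the existence of a solution of order $n$ is decidable, because it is a system of real polynomial equations. A computable bound on the least block length would thus give a decision procedure, which is impossible. ∎
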